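\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\mean}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator*{\av}{av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extremal Hilbert transform and UMD constants]{The bounds $\hbar_{p,X}\le(\beta_{p,X})^2$ and $\beta_{p,X}\le(\hbar_{p,X})^2$ are attained}
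\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real Banach space $X$ and $1<p<\infty$, the UMD constant and the Hilbert transform constant satisfy the Burkholder--Bourgain inequalities
\[
 \hbar_{p,X}\le(\beta_{p,X})^2,\qquad \beta_{p,X}\le(\hbar_{p,X})^2 .
\]
Lorist and van Neerven recently showed that the exponent $2$ cannot be lowered. We prove that either inequality can be an equality, for every $p$. More precisely, any two numbers which exceed the scalar UMD constant $p^*-1$ and satisfy these inequalities are the two constants of some Banach space. For $p=2$ this determines all possible pairs.
\end{abstract}

\maketitle

\section{Introduction}

Martingale transforms and the Hilbert transform are bounded on the same Bochner spaces, but their norms there can be very different. Each of the two norms is at most the square of the other, and the squares are now known to be necessary. In this paper we show that both bounds are attained exactly, and that above the scalar UMD constant they are the only constraints.

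All Banach spaces are real and nonzero. Let $1<p<\infty$, $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. We write $\hbar_{p,X}$ for the norm on $L^p(\R;X)$ of the \emph{Hilbert transform}
\[
 Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(y)}{x-y}\ud y .
\]
The \emph{UMD constant} $\beta_{p,X}$ is the smallest $C$ for which
\[
 \Big\lVert\sum_k\epsilon_kd_k\Big\rVert_{L^p(\Omega;X)}\le C\Big\lVert\sum_kd_k\Big\rVert_{L^p(\Omega;X)}
\]
holds for all finite $X$-valued martingale difference sequences $(d_k)$ and all signs $\epsilon_k=\pm1$. The theorems of Burkholder \cite{Bu83} and Bourgain \cite{Bo83} give
\begin{equation}\label{eq:BB}
 \hbar_{p,X}\le(\beta_{p,X})^2,\qquad\beta_{p,X}\le(\hbar_{p,X})^2;
\end{equation}
see \cite[Section 2.2]{OY} for the statement with constant one. Both constants are smallest for Hilbert spaces, where they equal
\[
 \beta_{p,\R}=p^*-1,\qquad \hbar_{p,\R}=\cot\frac{\pi}{2p^*}\le p^*-1
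\]
by the results of Burkholder \cite{Bu84} and Pichorides \cite{Pi}.

It was long unknown whether \eqref{eq:BB} could be replaced by linear bounds; see \cite[Problem O.6]{HNVW}. Lorist and van Neerven \cite{LN} disproved this by constructing spaces $X_n$ and $Y_n$ with
\[
 \hbar_{2,X_n}\eqsim\beta_{2,Y_n}\eqsim n,\qquad \beta_{2,X_n}\eqsim\hbar_{2,Y_n}\eqsim\sqrt n .
\]
By extrapolation, the same holds at other exponents with constants depending on $p$. This settles the order of growth. It leaves open whether \eqref{eq:BB} can be improved by a constant factor, by a factor such as $1/p^*$, or when the smaller constant is close to $p^*-1$. We show that no such improvement is possible.

\subsection{The construction and main result}\label{sec:construction}

We treat the two inequalities together and distinguish them by a sign $\eta$. Choose an orthogonal $2\times2$ matrix $J$ and a finite set $\Xi$ of unit vectors in $\R^2$ as follows:
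\begin{itemize}
\item if $\eta=1$, then $J(x_1,x_2)=(x_2,-x_1)$ and $\Xi$ is a sufficiently dense subset of the circle;
\item if $\eta=-1$, then $J(x_1,x_2)=(x_1,-x_2)$ and $\Xi=\{(\pm1,\pm1)/\sqrt2\}$.
\end{itemize}
In both cases $J^{\mathsf T}=-\eta J$ and $\ip\xi{J\xi}=0$ for $\xi\in\Xi$.

Let $m,n\ge1$. A \emph{letter} is an element of $\Sigma=\Xi^n$, a \emph{node} is a string of at most $m$ letters, and a \emph{word} is a string of exactly $m$ letters. We write $\abs\mu$ for the number of letters of a node $\mu$, and $\mu|j$ for its prefix of $j$ letters, which is empty if $j\le0$. Consider the Euclidean space
\[
 V=\bigoplus_{t=1}^mV_t,\qquad V_t=\bigoplus_{(t-1)n\le i<tn}\ell^2(\Xi^i;\R^2),
\]
with norm $\abs{\cdot}$. We call $x_t\in V_t$ the \emph{level} $t$ of $x\in V$. If $\abs\mu<t$, then $x_{\mu,t}$ denotes the restriction of $x_t$ to the strings extending $\mu$, and we say that $x_t$ \emph{lies above} $\mu$ if $x_t=x_{\mu,t}$. A word $w=(\xi_1,\dots,\xi_{mn})$ determines two vectors $a(w),\tilde a(w)\in V$ by
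\[
 a_t(w)=\frac1{\sqrt n}\sum_{(t-1)n\le i<tn}e_{(\xi_1,\dots,\xi_i)}\otimes\xi_{i+1},\qquad \tilde a_t(w)=Ja_t(w),
\]
where $J$ acts on each copy of $\R^2$. The vectors $a_t(w)$ and $\tilde a_t(w)$ are orthonormal, depend only on $w|t$, and lie above $w|(t-1)$.

For a suitable random word, $\tilde a(w)$ is essentially a Hilbert transform of $a(w)$ if $\eta=1$, and it is a martingale transform of $a(w)$ if $\eta=-1$. We therefore want a norm in which $\tilde a(w)$ is $\lambda^2$ times as long as $a(w)$, for a given $\lambda\ge1$. For a single word this is achieved by the Hilbert norms
\begin{equation}\label{eq:weighted}
 \nrm v_w^2=\abs v^2-(1-\lambda^{-2})\ip v{a_t(w)}^2+(\lambda^2-1)\ip v{\tilde a_t(w)}^2,\qquad v\in V_t .
\end{equation}
They satisfy
\begin{equation}\label{eq:weighted-facts}
 \lambda^{-1}\abs v\le\nrm v_w\le\lambda\abs v,\qquad \nrm{a_t(w)}_w=\lambda^{-1},\qquad \abs{\ip v{\tilde a_t(w)}}\le\lambda^{-1}\nrm v_w .
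\end{equation}
In Section \ref{sec:reduction} we combine them, over all words and many scales, into one norm for which the transforms of the other kind have norm at most $\lambda+\eps$. This leads to our main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $b,h>p^*-1$. There is a Banach space $X$ with
\[
 \beta_{p,X}=b,\qquad\hbar_{p,X}=h
\]
if and only if $h\le b^2$ and $b\le h^2$. In particular, for every $\lambda>p^*-1$ there are Banach spaces $X$ and $Y$ with
\begin{align*}
 \hbar_{p,X}&=\lambda^2,&\beta_{p,X}&=\lambda,\\
 \beta_{p,Y}&=\lambda^2,&\hbar_{p,Y}&=\lambda .
\end{align*}
\end{theorem}

The following consequences are immediate.

\begin{corollary}\label{cor:main}
Let $X$ range over all UMD spaces.
\begin{enumerate}
\item The set of pairs $(\beta_{2,X},\hbar_{2,X})$ is $\{(b,h):b\ge1,\ \sqrt b\le h\le b^2\}$.
\item For every $p\in(1,\infty)$, the best constant in both inequalities \eqref{eq:BB} is $1$.
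\item For every $p\in(1,\infty)$ and $\eps>0$, some $X$ has $\beta_{p,X}<\beta_{p,\R}+\eps$ and $\hbar_{p,X}>(\beta_{p,\R})^2$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $p\ne2$ we do not classify the pairs with $b=p^*-1$, or those with $\cot(\pi/2p^*)\le h\le p^*-1$. Our examples are $\ell^p$-sums of finite-dimensional spaces, whose dimensions are much larger than those in \cite{LN}.
\end{remark}

\subsection{Relation with earlier work and outline of the proof}

The closest earlier result is that of Lorist and van Neerven \cite{LN}. They build their spaces from a Hilbert norm on a tree and two matrices, one of which is the summation matrix studied by Wenzel \cite{We}. Their main tool is a cubic estimate, based on a cancellation between a symmetric and an antisymmetric operator. Lemma \ref{lem:weighted} below adapts that argument to Brownian martingales.

Martingales indexed by the branches of a tree were used by Geiss \cite{Ge} to separate UMD and decoupling constants. Recently, van Neerven \cite{vN} separated UMD from UMD$^+$ using an average of tree norms over many scales, in which an operator is estimated by passing from one scale to another. Our chain of seminorms works in a related way. The correspondence between the two constants and symmetric or antisymmetric transforms of stochastic integrals is developed in \cite{GMS,OY}.

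The new difficulty is to avoid any loss when $p\ne2$. The norms \eqref{eq:weighted} depend on a word, which is itself random, and the exact estimate available for them is an $L^2$ estimate. We show that, on most windows of consecutive levels, an arbitrary martingale first reveals the relevant part of the word in many small steps. During this stage a law of large numbers turns the $L^2$ estimate into a pointwise one. Afterwards the Hilbert norm is known, and Burkholder's function applies. Thus the two stages together cost only $\max\{\lambda,p^*-1\}$. Suitable windows are found by energy increment arguments.

\medskip

Section \ref{sec:reduction} constructs the spaces, assuming an estimate for a single window. Section \ref{sec:estimates} proves this estimate, establishes the lower bounds, and completes the proof of Theorem \ref{thm:main}.

\section{Reduction to an estimate on windows}\label{sec:reduction}

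Until the proof of Theorem \ref{thm:main}, we fix $1<p<2$, $\lambda\ge p^*-1$ and $\eta\in\{1,-1\}$. Implicit constants may depend on $p$ and $\lambda$, but never on $\Xi$, $m$ or $n$. The symbol $\av$ denotes an average over finitely many indices.

\subsection{The Brownian formulation}

Let $(\F_s)_{0\le s\le\infty}$ be the augmented filtration generated by an arbitrary $\sigma$-algebra $\F_0$ and an independent Brownian motion $W$ of any finite dimension. All random variables are $\F_\infty$-measurable. If $x\in L^p$ takes values in a finite-dimensional space, we write
\[
 x(s)=\E(x\mid\F_s)=x(0)+\int_0^s\phi\ud W .
\]
This martingale is continuous. In a Euclidean space, $[x]$ denotes its scalar quadratic variation. A \emph{transform of type $\eta$} is an operator
\[
 Ux=\int_0^\infty\phi M\ud W,
\]
where $M$ is a predictable process of contractive matrices with $M^{\mathsf T}=\eta M$. It acts coordinatewise, and $[x]-[Ux]$ is nondecreasing for every Hilbert norm.

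Let $\sigma$ be a stopping time, and condition on an event in $\F_\sigma$ on which $\sigma<\infty$. Then $(\F_{\sigma+s})$ is a filtration of the same kind, and $x\mapsto Ux-(Ux)(\sigma)$ is a transform of the same type. We call this \emph{restarting at $\sigma$}.

For finite-dimensional $X$, a uniform bound on $L^p(\Omega;X)$ for the transforms of type $1$ is a bound for $\beta_{p,X}$. Indeed, it suffices to consider dyadic martingales \cite[Theorem 4.2.5]{HNVW}; we embed these in Brownian motion and take $M=\pm1$. Similarly, a uniform bound for type $-1$ is a bound for $\hbar_{p,X}$. Here we use that $\hbar_{p,X}$ is the norm of the conjugation operator on $L^p(\T;X)$, which is represented by planar Brownian motion in the disc with $M$ a rotation by a right angle; see \cite{OY}.

We need Burkholder's inequality with a large initial value.

\begin{lemma}\label{lem:burkholder}
Let $x\in L^p$ take values in a finite-dimensional Hilbert space. Let $R$ be a stopping time, and let $z^0$ be $\F_R$-measurable with $\abs{z^0}\le\lambda\abs{x(R)}$. Then
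\[
 \E\big(\abs{z^0+Ux-(Ux)(R)}^p\mid\F_R\big)\le\lambda^p\,\E\big(\abs x^p\mid\F_R\big).
\]
In particular, $\nrm{Ux}_p\le(p^*-1)\nrm x_p$.
\end{lemma}

\begin{proof}
Burkholder's function
\[
 p(1-1/p^*)^{p-1}\big(\abs y-(p^*-1)\abs x\big)\big(\abs x+\abs y\big)^{p-1}
\]
majorises $\abs y^p-(p^*-1)^p\abs x^p$. Its expectation does not increase along continuous Hilbert space valued $L^p$-martingales $x,y$ for which $[x]-[y]$ is nondecreasing \cite{Bu91,Wa}. If $\lambda=p^*-1$, this function is nonpositive at $(x(R),z^0)$, and the claim follows by restarting at $R$. In general, apply this case to $\lambda^{-1}(p^*-1)z^0$. The remaining part of $z^0$ has norm at most $(\lambda-p^*+1)\abs{x(R)}$, so the Minkowski and Jensen inequalities finish the proof.
\end{proof}

\subsection{Windows and their seminorms}

A \emph{window} is a triple of integers $I=(r,D,\rho)$ with $r\ge0$, $D,\rho\ge1$ and $r+D+\rho-1\le m$. We write $t\in I$ if $r+D\le t<r+D+\rho$. The following seminorms only involve these levels:
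\[
 \abs x_{I,q}=\Big(\av_{t\in I}\abs{x_t}^q\Big)^{1/q},\qquad
 \nrm x_{I,w}=\Big(\av_{t\in I}\nrm{x_t}_w^2\Big)^{1/2}.
\]
A vector $x$ is a \emph{$w$-atom} for $I$ if $x_t$ lies above $w|(t-D)$ for all $t\in I$. Thus an atom may deviate from the word $w$ by at most $D$ letters. For $\nu\in\Sigma^r$, let
\[
 A_{I,\nu}(x)=\inf\sum_w\nrm{x^w}_{I,w},
\]
where $w$ runs through the words extending $\nu$, and the infimum is over all families of $w$-atoms $x^w$ with $\sum_wx^w_t=x_{\nu,t}$ for $t\in I$. For $C\ge1$ put
\[
 A_I(x)^p=\sum_{\nu\in\Sigma^r}A_{I,\nu}(x)^p,\qquad
 N_{I,C}(x)^p=\inf_{v\in V}\big(A_I(v)^p+C^p\abs{x-v}_{I,p}^p\big).
\]
The last term will absorb small errors. Since $p<2$, \eqref{eq:weighted-facts} gives $\abs x_{I,p}\le\lambda A_I(x)$, and hence
\begin{equation}\label{eq:N-comparison}
 (2\lambda)^{-1}\abs x_{I,p}\le N_{I,C}(x)\le C\abs x_{I,p}.
\end{equation}

Let $K,\Gamma\ge2$ be integers. A \emph{$(K,\Gamma)$-subdivision} of $I$ consists of integers $\ell_k,\rho_k$ with
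\[
 \ell_1=D,\qquad\rho_k\ge\Gamma\ell_k,\qquad\ell_{k+1}=3\ell_k+\rho_k\quad(1\le k\le K),\qquad\rho\ge\Gamma\ell_{K+1}.
\]
Its \emph{children} are the windows
\[
 I'=(r',2\ell_k,\rho_k),\qquad 1\le k\le K,\quad r+D\le r'<r+D+\rho-\ell_{K+1},
\]
which we give equal weights. Their levels belong to $I$, and $r'+3\ell_k+\rho_k\le m$. Put $\chi=\Gamma/(\Gamma-1)\le2$. For each fixed $k$ and all nonnegative numbers $c_t$ we have
\begin{equation}\label{eq:density}
 \av_{r'}\av_{t\in I'}c_t\le\chi\av_{t\in I}c_t .
\end{equation}

The main estimate says that a transform maps the atoms of a window to those of its children at cost $\lambda$, up to small errors. It is proved in Section \ref{sec:upper}.

\begin{proposition}\label{prop:window}
Let $C\ge1$ and $\eps>0$. Suppose that $K$, $\Gamma$ and $n$ are sufficiently large, depending only on $p,\lambda,C,\eps$. Then, for every window $I$ with a $(K,\Gamma)$-subdivision, every transform $U$ of type $\eta$ and every $v\in L^p(\Omega;V)$,
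\[
 \av_{I'}\E\,N_{I',C}(Uv)^p\le(\lambda+\eps)^p\,\E\,A_I(v)^p .
\]
\end{proposition}

\subsection{Passing from windows to Banach spaces}

We now subdivide repeatedly. Each generation of windows defines a seminorm, and a transform moves us from one generation to the next. An infimal convolution with slowly increasing weights combines these seminorms into one.

\begin{proposition}\label{prop:transfer}
Let $0<\eps<1$. There are $m,n$ and constants $c,C\ge1$, all independent of $\Xi$, and a seminorm $\nrm\cdot$ on $V$ with the following properties.
\begin{enumerate}
\item Every transform of type $\eta$ satisfies $\E\nrm{Ux}^p\le(\lambda+2\eps)^p\,\E\nrm x^p$.
\item For every word $w$ and every $x\in V$,
\[
 \nrm{a(w)}\le\frac1{c\lambda},\qquad\nrm{\tilde a(w)}\ge\frac{\lambda}{c(1+6\lambda\eps)},\qquad\nrm x\le C\max_t\abs{x_t}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=(\lambda+\eps)/(\lambda+2\eps)$, and choose $L\ge1$ with $2\lambda(\sum_{j>L}\theta^{jp'})^{1/p'}\le\eps$. Set
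\[
 c=\Big(\sum_{j=0}^L\theta^{jp'}\Big)^{1/p'},\qquad C=\frac{L+1}\eps,\qquad C_j=C(j+1)^{-1/p'}\quad(0\le j\le L).
\]
Then $C_j\ge1/\eps$. Choose $K,\Gamma,n$ as in Proposition \ref{prop:window}, with $\Gamma$ so large that $\chi^L\le1+\eps/\lambda$ and $\lambda\Gamma^{-1/2}\le\eps$.

Define lengths $\rho^{(j)}(D)$ recursively, starting with $\rho^{(0)}(D)=\Gamma D$. Given the function $\rho^{(j)}$, put
\[
 \ell_1=D,\qquad\rho_k=\rho^{(j)}(2\ell_k),\qquad\ell_{k+1}=3\ell_k+\rho_k,\qquad\rho^{(j+1)}(D)=\Gamma\ell_{K+1}.
\]
Take $m=\rho^{(L)}(1)$. The window $I_0=(0,1,m)$ can then be subdivided $L$ times, and all the resulting windows satisfy $\rho\ge\Gamma D$. Let $I_{j+1}$ be a uniformly chosen child of $I_j$. Averaging over these choices, define
\[
 N_j(x)^p=\av N_{I_j,C_j}(x)^p\quad(j\le L),\qquad N_j(x)^p=(2\lambda)^{-p}\av\abs x_{I_L,p}^p\quad(j>L).
\]
Our seminorm is
\[
 \nrm x^p=\inf\Big\{\sum_{j\ge0}\theta^{-jp}N_j(x^j)^p:\ x=\sum_{j\ge0}x^j\Big\},
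\]
where the infimum is over finite sums.

For (1), we claim that
\begin{equation}\label{eq:shift}
 \E N_{j+1}(Ux)^p\le(\lambda+\eps)^p\,\E N_j(x)^p,\qquad j\ge0 .
\end{equation}
For $j\ge L$ this follows from Lemma \ref{lem:burkholder} and \eqref{eq:N-comparison}. Let $j<L$, fix $I=I_j$, and write $x=v+e$. Since $C_{j+1}^{-p'}=C^{-p'}+C_j^{-p'}$, H\"older's inequality gives
\[
 N_{I',C_{j+1}}(Ux)^p\le N_{I',C}(Uv)^p+C_j^p\abs{Ue}_{I',p}^p .
\]
By Proposition \ref{prop:window}, \eqref{eq:density} and Lemma \ref{lem:burkholder}, the expected average of the right-hand side is at most
\[
 (\lambda+\eps)^p\,\E\big(A_I(v)^p+C_j^p\abs e_{I,p}^p\big).
\]
Optimising over $v$ and averaging over $I$ proves \eqref{eq:shift}. Now decompose a simple function as $x=\sum_jx^j$, almost optimally at each point, and use $Ux^j$ as the term with index $j+1$ in a decomposition of $Ux$. This proves (1), with the constant $(\lambda+\eps)/\theta=\lambda+2\eps$.

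For (2), note that $a(w)$ is a $w$-atom for every window, so $N_j(a(w))\le\lambda^{-1}$ for $j\le L$. Taking $x^j=c^{-p'}\theta^{jp'}a(w)$ for $j\le L$ gives the first inequality. The third follows from $\nrm x\le N_0(x)$ and \eqref{eq:N-comparison}.

It remains to prove the second inequality. Let $I=(r,D,\rho)$ be one of our windows, and let $v$ be a $w'$-atom, where $w'$ and $w$ share exactly their first $i$ letters. The quantity $\abs{\ip{v_t}{\tilde a_t(w)}}$ is at most $\lambda^{-1}\nrm{v_t}_{w'}$ for $t\le i$, and it vanishes for $t>i+D$. Applying Cauchy--Schwarz to the remaining $D$ levels, we get
\[
 \av_{t\in I}\abs{\ip{v_t}{\tilde a_t(w)}}\le\big(\lambda^{-1}+\lambda(D/\rho)^{1/2}\big)\nrm v_{I,w'}\le(\lambda^{-1}+\eps)\nrm v_{I,w'} .
\]
Only the part of a vector above $w|r$ contributes to this average. Since $C_j\ge1/\eps$, it follows that
\[
 \av_{t\in I}\abs{\ip{x_t}{\tilde a_t(w)}}\le(\lambda^{-1}+2\eps)N_{I,C_j}(x),\qquad x\in V.
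\]
Let $\psi(x)$ be the average of $\abs{\ip{x_t}{\tilde a_t(w)}}$ over $I_L$ and $t\in I_L$. Iterating \eqref{eq:density} gives $\psi\le(1+\eps)(\lambda^{-1}+2\eps)N_j$ for $j\le L$, while $\psi\le2\lambda N_j$ for $j>L$. By H\"older's inequality in $j$ and the choice of $L$,
\[
 \psi(x)\le\big((1+\eps)(\lambda^{-1}+2\eps)c+\eps\big)\nrm x\le(\lambda^{-1}+6\eps)c\nrm x .
\]
Since $\psi(\tilde a(w))=1$, the proof is complete.
\end{proof}

\section{Estimates for the weighted norms}\label{sec:estimates}

We first prove an $L^2$ estimate on a single level. We then use it to decompose the transform of a bounded random atom, and deduce Proposition \ref{prop:window}. Throughout, $U$ is a transform of type $\eta$. A random word need not be known at any finite time.

\subsection{A weighted $L^2$ estimate}

The next lemma is the only place in the upper bounds where the symmetry of $U$ is used. Its proof follows the cubic argument in \cite[Section 3]{LN}.

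\begin{lemma}\label{lem:weighted}
Let $\omega$ be a random word, and let $v$ be a random vector in $V_t$ with $\abs v\le1$. Then
\[
 \E\nrm{Uv}_\omega^2\le\lambda^2\,\E\nrm v_\omega^2+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For a bounded random family $f=(f_w)_{w\in\Sigma^t}$ of nonnegative numbers, put
\[
 (\mathcal Tf)_w=\Big\langle U\sum_{w'}f_{w'}a_t(w'),\tilde a_t(w)\Big\rangle,\qquad
 \mathscr E(f)=\E\sum_wf_w(\mathcal Tf)_w^2 .
\]
We claim that $\mathscr E(f)\lesssim1/n$ if $\sum_wf_w\le1$.

For $\mu\in\Xi^i$ with $(t-1)n\le i\le tn$, let $f_\mu$ be the sum of $f_w$ over the extensions $w$ of $\mu$. If $i<tn$, put $F_\mu=\sum_{\xi\in\Xi}f_{\mu\xi}\,\xi$. Define $q_\mu=0$ for $i=(t-1)n$, and
\[
 q_{\mu\xi}=q_\mu+\ip{F_\mu}{J\xi}.
\]
Since $\ip\xi{J\xi}=0$, the last term has modulus at most $f_\mu-f_{\mu\xi}$. Telescoping gives $\abs{q_\mu}\le1$. The quantities $\mathscr E_i=\E\sum_{\mu\in\Xi^i}f_\mu(Uq_\mu)^2$ satisfy $\mathscr E_{(t-1)n}=0$, $\mathscr E_{tn}=n^2\mathscr E(f)$ and
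\[
 \mathscr E_{i+1}-\mathscr E_i=\sum_{\mu\in\Xi^i}\E\Big(\sum_{\xi\in\Xi}f_{\mu\xi}\ip{UF_\mu}{J\xi}^2+2(Uq_\mu)\ip{UF_\mu}{JF_\mu}\Big).
\]
The square terms contribute at most $\sum_\mu\E\abs{F_\mu}^2\le1$.

For the cross terms, let $\phi$ be the integrand of $F_\mu$. The drift of $\Phi_\mu(s)=\ip{(UF_\mu)(s)}{JF_\mu(s)}$ is $\operatorname{tr}(\phi M\phi^{\mathsf T}J^{\mathsf T})$. It vanishes, because one of $\phi M\phi^{\mathsf T}$ and $J$ is symmetric and the other is antisymmetric. Hence $\Phi_\mu$ is a martingale starting at zero. By Cauchy--Schwarz and Doob's inequality,
\[
 \E[\Phi_\mu](\infty)^{1/2}\le\E\Big(\sup_s\abs{F_\mu(s)}+\sup_s\abs{(UF_\mu)(s)}\Big)[F_\mu](\infty)^{1/2}\le4\,\E\abs{F_\mu}^2 .
\]
Also $\E([Uq_\mu](\infty)-[Uq_\mu](\sigma)\mid\F_\sigma)\le1$ for every stopping time $\sigma$, so $Uq_\mu$ has BMO norm at most one. Fefferman's $H^1$--BMO inequality \cite[Chapter 2]{Ka} therefore gives $\abs{\E(Uq_\mu)\Phi_\mu(\infty)}\lesssim\E\abs{F_\mu}^2$. Thus $\mathscr E_{i+1}-\mathscr E_i\lesssim1$, which proves the claim.

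If $f$ and $g$ are two such families of total mass at most one, then
\[
 \E\sum_wg_w(\mathcal Tf)_w^2\le2\mathscr E(f+g)+2\mathscr E(g)\lesssim1/n .
\]
Write $v=u\,a_t(\omega)+v^\perp$ with $u=\ip v{a_t(\omega)}$. We take for $g$ the point mass at $\omega|t$, and for $f$ the families $u_+g$ and $u_-g$. This gives $\E\ip{U(u\,a_t(\omega))}{\tilde a_t(\omega)}^2\lesssim1/n$. As $U$ is a contraction on $L^2$, we obtain
\begin{align*}
 \E\nrm{Uv}_\omega^2&\le\E\abs{Uv}^2+(\lambda^2-1)\,\E\ip{Uv}{\tilde a_t(\omega)}^2\\
 &\le\E\big(\abs v^2+(\lambda^2-1)\abs{v^\perp}^2\big)+O(n^{-1/2}).
\end{align*}
Finally, $\abs v^2+(\lambda^2-1)\abs{v^\perp}^2=\lambda^2\abs v^2-(\lambda^2-1)u^2\le\lambda^2\nrm v_\omega^2$.
\end{proof}

\subsection{A decomposition lemma}

We now pass from $L^2$ to $L^p$. The error in the following lemma is small only after averaging over the children.

\begin{lemma}\label{lem:decomposition}
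Let $0<\delta<1/2$, $K\ge\delta^{-6}$, $\Gamma\ge\delta^{-3}$ and $n\ge\delta^{-4}$. Let $I$ be a window with a $(K,\Gamma)$-subdivision, and let $\omega$ be a random word. Let $x$ be a random $\omega$-atom for $I$ with $\abs{x_t}\le1$ for $t\in I$. Then for each child $I'$ there is a random vector $z=z^{I'}$ such that
\[
 \E A_{I'}(z)^p\le\lambda^p\,\E\nrm x_{I',\omega}^p,\qquad\av_{I'}\E\abs{Ux-z}_{I',2}^2\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Put $\gamma=\delta^3$, and let $D$ be the second entry of $I$. For a node $\mu$, let $\Omega_\mu$ be the event that $\omega$ extends $\mu$, and put $\pi_\mu(s)=\PP(\Omega_\mu\mid\F_s)$. Since $x$ is an $\omega$-atom,
\begin{equation}\label{eq:domination}
 x_{\mu,t}=\one_{\Omega_\mu}x_t,\qquad\abs{x_{\mu,t}(s)}\le\pi_\mu(s)\qquad(t\in I,\ \abs\mu\le t-D).
\end{equation}

Fix a child $I'=(r,2\ell,\rho)$, with $\ell=\ell_k\ge D$ and $\rho=\rho_k$, and fix $\nu\in\Sigma^r$. For $r\le j\le m$, let $T_j\in[0,\infty]$ be the first time at which some extension $\mu$ of $\nu$ with $\abs\mu=j$ satisfies $\pi_\mu\ge(1-\gamma)\pi_\nu$. This condition always holds at time $\infty$. Let $\nu_j$ be the first such extension in a fixed ordering. The stopping times $T_j$ are nondecreasing in $j$, and $\nu_j$ is $\F_{T_j}$-measurable. By optional stopping,
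\begin{equation}\label{eq:wrong-word}
 \sum_\nu\PP(\Omega_\nu\setminus\Omega_{\nu_j})\le\gamma\sum_\nu\E\pi_\nu(T_j)=\gamma .
\end{equation}
For $t\in I'$ we abbreviate
\[
 Q=T_{r+\ell},\qquad S=T_{t-\ell},\qquad T=T_{t+\ell},\qquad R=T_{r+3\ell+\rho},\qquad w=\nu_{r+3\ell+\rho}.
\]
Then $Q\le S\le T\le R$, and only $S$ and $T$ depend on $t$. The node $w$ is long enough to determine $w$-atoms and the norms $\nrm\cdot_w$ on $I'$. Put
\[
 f_t=x_{\nu,t},\qquad g_t=Uf_t,\qquad\hat f_t=f_t(T),\qquad\hat g_t=g_t(T)-g_t(S).
\]
For a nonnegative random variable $Z$ depending on $I'$, $\nu$ and possibly $t$, write
\[
 \mean Z=\av_{I'}\av_{t\in I'}\sum_\nu\E Z .
\]

\smallskip\noindent\emph{Step 1: three energy estimates.} We show that
\begin{gather}
 \mean{\abs{g_t(S)}^2}\le3\delta,\label{eq:before}\\
 \mean{\abs{g_t(R)-g_t(T)}^2}\le\mean{\abs{f_t(R)-f_t(T)}^2}\le\delta,\label{eq:after}\\
 \mean{(\pi_\nu(R)-\pi_\nu(Q))^2}\le1/K.\label{eq:constant}
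\end{gather}

For \eqref{eq:constant}, fix $r$ and $\nu$. We have $Q=T_{r+\ell_k}$ and $R=T_{r+\ell_{k+1}}$. The increments of $\pi_\nu$ for different $k$ are therefore orthogonal, and their second moments add up to at most $\PP(\Omega_\nu)$. Now sum over $\nu$ and average over $k$ and $r$.

For \eqref{eq:before}, fix $t\in I$. For $\mu\in\Sigma^{t-D}$, let $\tau_\mu$ be the first time at which $\pi_\mu\ge\delta$. The maximal inequality gives $\sum_\mu\PP(\tau_\mu<\infty)\le1/\delta$. Call $\mu$ \emph{bad for $k$} if $\tau_\mu<\infty$ and
\[
 \pi_{\mu|(t-2\ell_k-\rho_k)}(\tau_\mu)-\pi_{\mu|(t-\ell_k)}(\tau_\mu)>\gamma\delta .
\]
The probability $\pi_{\mu|j}$ is nonincreasing in $j$, and the intervals $[t-2\ell_k-\rho_k,t-\ell_k]$ are disjoint. Hence each $\mu$ is bad for at most $1/(\gamma\delta)$ values of $k$.

Suppose now that $t\in I'$, $S>0$, and $\mu$ extends $\nu$ with $\pi_\mu(S)>\delta$. By continuity, $\tau_\mu<S$. At time $\tau_\mu$ we thus have $\pi_\nu-\pi_{\mu|(t-\ell)}>\gamma\pi_\nu\ge\gamma\delta$. Since $r\ge t-2\ell-\rho$, the node $\mu$ is bad for $k$. Together with \eqref{eq:domination}, this shows that
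\[
 \one_{\{S>0\}}\abs{f_t(S)}^2\le\delta\pi_\nu(S)+\#\{\mu:\mu\text{ extends }\nu\text{ and is bad for }k\}.
\]
Since $\{S>0\}\in\F_0$, we have $\E\abs{g_t(S)}^2\le\E\abs{f_t(S)-f_t(0)}^2\le\E\one_{\{S>0\}}\abs{f_t(S)}^2$. Summing over $\nu$ and using \eqref{eq:density}, we obtain $\mean{\abs{g_t(S)}^2}\le\delta+2/(K\gamma\delta^2)\le3\delta$.

For \eqref{eq:after}, again fix $t\in I$. For $\mu\in\Sigma^{t-D}$ and $j\ge0$, let $\Theta_\mu(j)$ be the first time at which some extension $\mu'$ of $\mu$, of length $\min\{\abs\mu+j,m\}$, satisfies
\[
 \pi_{\mu'}\ge(1-\gamma)\pi_{\mu|(\abs\mu-j)} .
\]
We put $\Theta_\mu(j)=\infty$ if this never happens. These stopping times are nondecreasing in $j$ and do not depend on the child. If $t\in I'$ and $\mu=\nu_{t+\ell}|(t-D)$, then
\[
 \Theta_\mu(\ell_k)\le T\le R\le\Theta_\mu(\ell_{k+1}).
\]
The first inequality holds because $\abs\mu-\ell_k\ge r$ and $\abs\mu+\ell_k\le t+\ell$. The last holds because $\abs\mu-\ell_{k+1}\le r$ and $\abs\mu+\ell_{k+1}\ge r+3\ell+\rho$. This choice of $\mu$ is $\F_T$-measurable, so we may split $f_t(R)-f_t(T)$ into its part above $\mu$ and the rest, and estimate the rest by \eqref{eq:wrong-word}. We find
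\[
 \sum_\nu\E\abs{f_t(R)-f_t(T)}^2\le\gamma+\sum_{\mu\in\Sigma^{t-D}}\E\Big([x_{\mu,t}]\big(\Theta_\mu(\ell_{k+1})\big)-[x_{\mu,t}]\big(\Theta_\mu(\ell_k)\big)\Big).
\]
The last sum telescopes in $k$, with total at most $\E\abs{x_t}^2\le1$. By \eqref{eq:density}, the middle term of \eqref{eq:after} is at most $\gamma+2/K\le\delta$.

\smallskip\noindent\emph{Step 2: exceptional events.} Let $G=\{\pi_\nu(Q)\ge\delta\}\in\F_Q$, so that $\sum_\nu\PP(G)\le1/\delta$. Orthogonality of martingale increments and \eqref{eq:domination} give
\begin{align*}
 \E\one_{G^c}\abs{g_t(R)}^2&\le\E\abs{g_t(Q)}^2+\E\one_{G^c}\pi_\nu(R)^2\\
 &\le\E\abs{g_t(S)}^2+\delta\,\PP(\Omega_\nu)+\E(\pi_\nu(R)-\pi_\nu(Q))^2 .
\end{align*}
Hence, by \eqref{eq:before} and \eqref{eq:constant},
\begin{equation}\label{eq:inactive}
 \mean{\one_{G^c}\abs{g_t(R)}^2}\lesssim\delta .
\end{equation}

Let $B_t\subseteq G$ be the event that $G$ occurs and at least one of $\nu_{t-\ell}$ and $\nu_{t+\ell}$ is not a prefix of $w$. If $\nu_j$ is not a prefix of $w$, where $j=t\pm\ell$, then $\pi_\nu-\pi_{\nu_j}\ge\pi_w\ge\pi_\nu/2$ at time $R$. On $B_t$ we therefore have $\abs{\pi_\nu(R)-\pi_\nu(Q)}\ge\delta/2$, or else $\pi_\nu(R)-\pi_{\nu_j}(R)\ge\delta/4$ for one of these two values of $j$. By \eqref{eq:constant} and \eqref{eq:wrong-word},
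\[
 \mean{\one_{B_t}}\le\frac4{K\delta^2}+\frac{8\gamma}\delta\lesssim\delta^2 .
\]
The $L^4$-boundedness of $U$ and \eqref{eq:domination} give
\begin{equation}\label{eq:fourth}
 \E\big(\abs{\hat f_t}^4+\abs{\hat g_t}^4\big)\lesssim\PP(\Omega_\nu).
\end{equation}
By Cauchy--Schwarz, it follows that
\begin{equation}\label{eq:inconsistent}
 \mean{\one_{B_t}(\abs{\hat f_t}^2+\abs{\hat g_t}^2)}\lesssim\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: a law of large numbers.} The random variable
\[
 Z_t=\nrm{\hat g_t}_{\nu_{t+\ell}}^2-\lambda^2\nrm{\hat f_t}_{\nu_{t+\ell}}^2
\]
is $\F_{T_{t+\ell}}$-measurable. Restarting at $S=T_{t-\ell}$ and applying Lemma \ref{lem:weighted} to $v=\hat f_t$, we get
\[
 \E(Z_t\mid\F_{T_{t-\ell}})\le O(n^{-1/2})\le O(\delta^2).
\]
On $\{S=\infty\}$ this is trivial, since there $\hat g_t=0$. The variables $Z_t^\circ=Z_t-\E(Z_t\mid\F_{T_{t-\ell}})$ are orthogonal whenever their indices differ by at least $2\ell$. By \eqref{eq:fourth},
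\[
 \sum_\nu\E\Big(\av_{t\in I'}Z_t^\circ\Big)^2\lesssim\frac\ell\rho\le\delta^3 .
\]
Using $\sum_\nu\PP(G)\le1/\delta$ and Cauchy--Schwarz, we conclude that
\[
 \sum_\nu\E\one_G\Big(\av_{t\in I'}Z_t\Big)_+\lesssim\delta^{-1}\delta^2+\delta^{-1/2}\delta^{3/2}\lesssim\delta .
\]
On $G\setminus B_t$, the norm in the definition of $Z_t$ is $\nrm\cdot_w$. In view of \eqref{eq:inconsistent} and the inequality $(u-v)_+^2\le(u^2-v^2)_+$ for $u,v\ge0$, we obtain
\begin{equation}\label{eq:pointwise}
 \big\llbracket\one_G\big(\nrm{\hat g}_{I',w}-\lambda\nrm{\hat f}_{I',w}\big)_+^2\big\rrbracket\lesssim\delta .
\end{equation}

\smallskip\noindent\emph{Step 4: the decomposition.} Put $f'=\one_{\Omega_w}f$. By \eqref{eq:wrong-word} and \eqref{eq:after},
\begin{equation}\label{eq:fprime}
 \mean{\abs{f_t-f'_t}^2}\le\gamma,\qquad\mean{\abs{\hat f_t-f'_t(R)}^2}\lesssim\delta .
\end{equation}
Let $P$ restrict each level $t\in I'$ to the strings extending $w|(t-\ell)$. This projection is contractive for $\nrm\cdot_{I',w}$. Let $\zeta$ be the largest number in $[0,1]$ with $\zeta\nrm{P\hat g}_{I',w}\le\lambda\nrm{f'(R)}_{I',w}$, and define
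\[
 z^0_\nu=\one_G\,\zeta P\hat g,\qquad z_\nu=z_\nu^0+Uf'-(Uf')(R),\qquad z=\sum_\nu z_\nu .
\]
Both $w$ and $z^0_\nu$ are $\F_R$-measurable, and $f'(s)$ is a $w$-atom for $I'$ when $s\ge R$. Hence $z_\nu$ is a $w$-atom for $I'$. Applying Lemma \ref{lem:burkholder} separately for each value of $w$, we get
\[
 \E\nrm{z_\nu}_{I',w}^p\le\lambda^p\,\E\nrm{f'}_{I',w}^p\le\lambda^p\,\E\one_{\Omega_\nu}\nrm x_{I',\omega}^p .
\]
Summing over $\nu$ proves the first assertion of the lemma.

The part of $Ux-z$ above $\nu$ is
\[
 \big(g(R)-z^0_\nu\big)+\big(U(f-f')-(U(f-f'))(R)\big).
\]
We must show that both terms have $\mean{\abs\cdot^2}\lesssim\delta$. For the second, use \eqref{eq:fprime}. For the first on $G^c$, use \eqref{eq:inactive}. On $G$ we write
\[
 g(R)-z_\nu^0=\big(g(R)-\hat g\big)+(\hat g-P\hat g)+(1-\zeta)P\hat g
\]
and treat the three terms in turn.

The first term is controlled by \eqref{eq:before} and \eqref{eq:after}. On $B_t$, level $t$ of the second term is controlled by \eqref{eq:inconsistent}. On $G\setminus B_t$, it is the part of $\hat g_t$ which is not above the $\F_S$-measurable node $\nu_{t-\ell}$. The second moment of that part is at most that of the corresponding part of $f_t$, hence at most $\PP(\Omega_\nu\setminus\Omega_{\nu_{t-\ell}})$, and \eqref{eq:wrong-word} applies. For the third term, the definition of $\zeta$ gives
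\[
 (1-\zeta)\nrm{P\hat g}_{I',w}\le\big(\nrm{\hat g}_{I',w}-\lambda\nrm{\hat f}_{I',w}\big)_++\lambda\nrm{\hat f-f'(R)}_{I',w}.
\]
This is controlled by \eqref{eq:pointwise}, \eqref{eq:fprime} and \eqref{eq:weighted-facts}. Since the parts above different nodes $\nu$ are orthogonal, the second assertion follows.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}

It remains to remove the boundedness assumption and to pass from single atoms to sums of atoms.

\begin{proof}[Proof of Proposition \ref{prop:window}]
Let $I=(r,D,\rho)$ and put $\mathscr N(y)^p=\av_{I'}N_{I',C}(y)^p$. By \eqref{eq:N-comparison} and \eqref{eq:density},
\begin{equation}\label{eq:crude}
 \mathscr N(y)\le2C\abs y_{I,p}.
\end{equation}
Suppose that $y_\nu$ lies above $\nu$ for each $\nu\in\Sigma^r$. In the infimum defining $N_{I',C}(y_\nu)$ we may restrict to vectors above $\nu$. Adding these decompositions and using $p<2$, we get $\mathscr N(\sum_\nu y_\nu)^p\le\sum_\nu\mathscr N(y_\nu)^p$. We may therefore assume that $v$ lies above a single node $\nu\in\Sigma^r$.

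\smallskip\noindent\emph{Step 1: bounded functions.} Let $\kappa>0$. We claim that, for $K,\Gamma,n$ sufficiently large,
\begin{equation}\label{eq:bounded}
 \E\mathscr N(Uv)^p\le\chi^{p/2}\lambda^p\,\E A_I(v)^p+\kappa\qquad\text{whenever }A_I(v)\le1 .
\end{equation}
Choose a measurable decomposition $v=\sum_wv^w$ into atoms with $\sum_w\nrm{v^w}_{I,w}=A_I(v)$. Add an independent coordinate to $W$ and extend $M$ by zero. Using this coordinate, choose a random word $\omega$ which equals $w$ with conditional probability $\nrm{v^w}_{I,w}/A_I(v)$, and put
\[
 x=A_I(v)\,v^\omega/\nrm{v^\omega}_{I,\omega}.
\]
Where $A_I(v)=0$, take $x=0$ and any word. Then $x$ is an $\omega$-atom with $\nrm x_{I,\omega}=A_I(v)$. Integrating out the new coordinate sends $x$ to $v$ and $Ux$ to $Uv$. By Jensen's inequality it suffices to estimate $\mathscr N(Ux)$.

For $B\ge1$, write $x=x'+x''$, where $x''$ consists of the levels with $\abs{x_t}>B$. Since $\abs x_{I,2}\le\lambda$, we have $\abs{x''}_{I,p}^p\le\lambda^2B^{p-2}$. We estimate $Ux''$ by \eqref{eq:crude} and Lemma \ref{lem:burkholder}, and apply Lemma \ref{lem:decomposition} to $x'/B$. By Jensen's inequality and \eqref{eq:density},
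\[
 \av_{I'}\nrm{x'}_{I',\omega}^p\le\Big(\av_{I'}\nrm x_{I',\omega}^2\Big)^{p/2}\le\chi^{p/2}A_I(v)^p .
\]
Altogether,
\[
 \nrm{\mathscr N(Ux)}_p\le\chi^{1/2}\lambda\nrm{A_I(v)}_p+O(CB^{1-2/p})+O(CB\delta^{1/2}).
\]
As $p<2$ and $\nrm{A_I(v)}_p\le1$, we obtain \eqref{eq:bounded} by choosing first $B$ large and then $\delta$ small.

\smallskip\noindent\emph{Step 2: general functions.} Put $y=Uv$ and $\varphi(s)=A_I(v(s))+\abs{y(s)}_{I,p}$. By Doob's inequality and Lemma \ref{lem:burkholder}, $\varphi^*=\sup_s\varphi(s)$ satisfies $\E(\varphi^*)^p\lesssim\E A_I(v)^p$. For $\Lambda>1$, $u\in[0,1)$ and $j\in\mathbb Z$, let
\[
 \sigma_j=\inf\{s:\varphi(s)\ge\Lambda^{j+u}\},\qquad\Delta=\sum_{j\in\mathbb Z}\Lambda^{(j+u)p}\,\PP(\sigma_j<\infty).
\]
The integral of $\Delta$ over $u$ is at most $\E(\varphi^*)^p/(p\log\Lambda)$. We fix $u$ such that
\begin{equation}\label{eq:Delta}
 \Delta\lesssim\E A_I(v)^p/\log\Lambda .
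\end{equation}

Where $\varphi^*>0$, let $\sigma_*$ be the last finite $\sigma_j$; elsewhere $y$ vanishes on $I$. By continuity and $y(0)=0$, we have $\abs{y(\sigma_j)}_{I,p}\le\Lambda^{j+u}$ whenever $\sigma_j<\infty$. Hence \eqref{eq:crude} gives $\E\mathscr N(y(\sigma_*))^p\le(2C)^p\Delta$.

On the event $E_j=\{\sigma_j<\sigma_{j+1}\}\in\F_{\sigma_j}$ we have $A_I(v(\sigma_{j+1}))\le\Lambda^{j+1+u}$. Restart at $\sigma_j$ on $E_j$, and apply \eqref{eq:bounded} with $\kappa=\Lambda^{-p}$ to $\Lambda^{-j-1-u}v(\sigma_{j+1})$. Summing over $j$ gives
\begin{align*}
 \E\mathscr N(y-y(\sigma_*))^p&\le\sum_j\E\one_{E_j}\mathscr N\big(y(\sigma_{j+1})-y(\sigma_j)\big)^p\\
 &\le\chi^{p/2}\lambda^p\sum_j\E\one_{E_j}A_I(v(\sigma_{j+1}))^p+\Delta\\
 &\le\chi^{p/2}\lambda^p\big(\E A_I(v)^p+\Delta\big)+\Delta .
\end{align*}
In the last line we used that the events $E_j\cap\{\sigma_{j+1}=\infty\}$ are disjoint, and that the terms with $\sigma_{j+1}<\infty$ contribute at most $\Delta$. By \eqref{eq:Delta}, the proposition follows if we choose $\Lambda$ large, and then $K,\Gamma,n$ so large that \eqref{eq:bounded} holds and $\chi$ is close to one.
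\end{proof}

\subsection{Lower bounds}

For $\eta=1$ we use Bourgain's transference inequality \cite{Bo83}; see also \cite[Section 5.2]{HNVW}. Let $1<q<\infty$, let $d_i\in L^q(\T^i;X)$ have mean zero in its last variable, and let $H_i$ denote conjugation in that variable. Then, for finite sums,
\begin{equation}\label{eq:transference}
 \Big\lVert\sum_iH_id_i\Big\rVert_q\le\hbar_{q,X}\Big\lVert\sum_id_i\Big\rVert_q .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $X$ be the quotient of $V$ by the kernel of the seminorm in Proposition \ref{prop:transfer}, and let $1<q<\infty$. If $\eta=-1$, then $\beta_{q,X}\ge\lambda^2/(1+6\lambda\eps)$. If $\eta=1$ and $\Xi$ is sufficiently dense, then $\hbar_{q,X}\ge\lambda^2/(1+7\lambda\eps)$.
\end{lemma}

\begin{proof}
Let $\eta=-1$, and choose $w$ uniformly at random. Revealing the $2mn$ signs of $w$ one at a time expresses $a(w)$ as a sum of martingale differences. Their transform with alternating signs is $\tilde a(w)$. Now apply Proposition \ref{prop:transfer}(2).

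Let $\eta=1$. For $\vartheta\in\T^{mn}$, let $\xi_i$ be a point of $\Xi$ nearest to $(\cos\vartheta_i,\sin\vartheta_i)$, and put $w=(\xi_1,\dots,\xi_{mn})$ and
\[
 d_i=n^{-1/2}e_{(\xi_1,\dots,\xi_{i-1})}\otimes(\cos\vartheta_i,\sin\vartheta_i).
\]
Then $H_id_i=Jd_i$. If every point of the circle is within distance $\delta$ of $\Xi$, then on each level $\sum_id_i$ and $\sum_iH_id_i$ are within Euclidean distance $\delta$ of $a(w)$ and $\tilde a(w)$, respectively. Their distances in $X$ are thus at most $C\delta$. Since $c$ and $C$ do not depend on $\Xi$, the claim follows from \eqref{eq:transference} and Proposition \ref{prop:transfer}(2) when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is \eqref{eq:BB}. For sufficiency, we first show that for all $1<p<\infty$, $\lambda>p^*-1$ and $\eps>0$ there are finite-dimensional spaces $X$ and $Y$ with
\begin{equation}\label{eq:approximate}
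 \beta_{p,X}\le\lambda+\eps,\quad\hbar_{p,X}\ge\lambda^2-\eps,\qquad
 \hbar_{p,Y}\le\lambda+\eps,\quad\beta_{p,Y}\ge\lambda^2-\eps .
\end{equation}
For $p<2$, this follows from Proposition \ref{prop:transfer} and Lemma \ref{lem:lower}, with $\eta=1$ for $X$ and $\eta=-1$ for $Y$. For $p>2$, take duals and use $\beta_{p,X^*}=\beta_{p',X}$ and $\hbar_{p,X^*}=\hbar_{p',X}$.

For $p=2$, take the spaces constructed for an exponent $p_0\in(3/2,2)$ with $p_0^*-1<\lambda$. The lower bounds of Lemma \ref{lem:lower} hold for $q=2$. By \eqref{eq:BB} and extrapolation \cite[Theorem 4.2.7]{HNVW}, $\beta_{4,X}$ and $\hbar_{4,Y}$ are bounded in terms of $\lambda$ alone. Moreover, both constants are log-convex in $1/q$. Indeed, the norm of a scalar operator $\mathcal T$ on $L^q(X)$ is the supremum of the $L^q$-norms of the scalar operators $g\mapsto\ip{\mathcal T(ge)}{e^*}$, where $e$ and $e^*$ are unit vector fields in $X$ and $X^*$, and the Riesz--Thorin theorem applies to each of these. Taking $p_0$ close to $2$ gives \eqref{eq:approximate}.

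Now let $b,h>p^*-1$ satisfy $h\le b^2$ and $b\le h^2$. Using \eqref{eq:approximate} with $\lambda$ slightly less than $b$, we find finite-dimensional spaces $X_k$ with $\beta_{p,X_k}\le b$ and $\hbar_{p,X_k}\ge h-1/k$. We may also arrange that $\hbar_{p,X_k}\le h$. To see this, consider the norms
\[
 \big((1-s)\nrm x_{X_k}^p+s\abs x^p\big)^{1/p},\qquad0\le s\le1,
\]
where $\abs\cdot$ is a Euclidean norm. Their UMD constants are at most $\max\{b,p^*-1\}=b$. Their Hilbert transform constants vary continuously with $s$ and are less than $h$ at $s=1$. So if $\hbar_{p,X_k}>h$, one of these norms has Hilbert transform constant exactly $h$.

In the same way we find spaces $Y_k$ with $\hbar_{p,Y_k}\le h$ and $b-1/k\le\beta_{p,Y_k}\le b$. By Fubini's theorem, each of the two constants of an $\ell^p$-sum is the supremum of the constants of its summands. The $\ell^p$-sum $X$ of all the spaces $X_k$ and $Y_k$ therefore satisfies $\beta_{p,X}=b$ and $\hbar_{p,X}=h$.
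\end{proof}

\section*{AI disclosure statement}

This paper was written by an AI model. Its proofs have not been refereed or checked in a proof assistant.

\begin{thebibliography}{99}

\bibitem{Bo83}
J.~Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, \emph{Ark. Mat.} 21 (1983), 163--168.

\bibitem{Bu83}
D.~L. Burkholder, A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions, in \emph{Conference on Harmonic Analysis in Honor of Antoni Zygmund}, Wadsworth, 1983, 270--286.

\bibitem{Bu84}
D.~L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

\bibitem{Bu91}
D.~L. Burkholder, Explorations in martingale theory and its applications, in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

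\bibitem{Ge}
S.~Geiss, A counterexample concerning the relation between decoupling constants and UMD-constants, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1355--1375.

\bibitem{GMS}
S.~Geiss, S.~Montgomery-Smith and E.~Saksman, On singular integral and martingale transforms, \emph{Trans. Amer. Math. Soc.} 362 (2010), 553--575.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{Ka}
N.~Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{LN}
E.~Lorist and J.~van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444, 2026.

\bibitem{vN}
J.~van Neerven, UMD spaces, UMD$^+$ spaces, and Bourgain's vector-valued Stein inequality, arXiv:2612.17125, 2026.

\bibitem{OY}
A.~Os\k{e}kowski and I.~Yaroslavtsev, The Hilbert transform and orthogonal martingales in Banach spaces, \emph{Int. Math. Res. Not.} (2021); arXiv:1805.03948.

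\bibitem{Pi}
S.~K. Pichorides, On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov, \emph{Studia Math.} 44 (1972), 165--179.

\bibitem{Wa}
G.~Wang, Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities, \emph{Ann. Probab.} 23 (1995), 522--551.

\bibitem{We}
J.~Wenzel, The UMD constants of the summation operators, \emph{Quaest. Math.} 27 (2004), 111--136.

\end{thebibliography}

\end{document}
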